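\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\Heis}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ha}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\TSP}{TSP}

\title[A dimension-free TST in Carnot groups]{A dimension-free Traveling Salesman Theorem in Carnot groups and its extension to Carnot--Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
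We prove both directions of the Traveling Salesman Theorem in Carnot groups, for a suitably normalized homogeneous metric, with constants that depend on neither the dimension nor the step. The groups may be infinite dimensional. For a continuum we determine the Jones sum up to such constants: it is comparable to the length minus the diameter of the horizontal projection. For the Carnot--Carath\'eodory metric, the geometric lemma is dimension-free in the Heisenberg groups but not in the free groups of step 2. Our proof rests on a curvature bound that uses only brackets of vector fields. It therefore also gives the geometric lemma for every H\"ormander system, and a characterization of the subsets of rectifiable curves in every sub-Riemannian manifold, equiregular or not.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{rectifiable curve} in a metric space is a Lipschitz image of a compact interval. The Analyst's Traveling Salesman Problem is to decide, from the local geometry of a set $E$, whether such a curve contains $E$, and how long the curve has to be. Jones \cite{Jo} solved the problem in the plane by means of the numbers
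\begin{equation}\label{beta}
\beta_E(B(x,r))=\inf_L\sup_{z\in E\cap B(x,r)}\frac{d(z,L)}{r},
\end{equation}
where $L$ runs over all lines. His Traveling Salesman Theorem (TST) says that the shortest length is comparable to $\diam E$ plus the sum of $\beta_E(B)^2\diam B$ over a multiresolution family of balls. Okikiolu \cite{Ok} proved the same in $\R^n$.

The Euclidean theorem has since been sharpened in two ways. Schul \cite{Sc} removed the dependence of the constants on $n$ and so obtained a TST in Hilbert space; complete proofs of the necessary direction are in \cite{BM,Kr}. Bishop \cite{Bi} found the true size of the $\beta$-sum of a Jordan arc in $\R^n$, which is the length of the arc minus the length of its chord. Krandel \cite{Kr} extended this to Hilbert space.

In a Carnot group one takes the infimum in \eqref{beta} over horizontal lines. After the work of Ferrari, Franchi and Pajot \cite{FFP}, Juillet \cite{Ju}, and Li and Schul \cite{LS1,LS2} on the Heisenberg group, Chousionis, Li and Zimmerman proved the following geometric lemma.

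\begin{theorem}[\cite{CLZ}]\label{CLZthm}
If $\G$ is a Carnot group of step $s$ and Hausdorff dimension $Q$, then every rectifiable curve $\Gamma\subset\G$ satisfies
$$
\int_\G\int_0^\infty\beta_\Gamma(B(x,t))^{2s^2}\,\frac{dt}{t^Q}\,d\ha^Q(x)\le C(\G)\,\ha^1(\Gamma).
$$
When $s=2$, the exponent may be taken to be $4$.
\end{theorem}

Li then introduced the stratified numbers $\widehat\beta_E\ge\beta_E$. With them he lowered the exponent to $2s$ and obtained a converse.

\begin{theorem}[\cite{Li}]\label{Lithm}
The least length of a curve containing $E\subset\G$ is comparable, with constants depending on $\G$, to
$$
\diam E+\int_\G\int_0^\infty\widehat\beta_E(x,t)^{2s}\,\frac{dt}{t^Q}\,d\ha^Q(x).
$$
\end{theorem}

These theorems leave three questions. Must the constants depend on the group? What is the true size of the sum for a curve, given that it vanishes for a horizontal segment of any length? And is the group structure needed at all? We answer all three.

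Let $\mathfrak g=V_1\oplus\dots\oplus V_s$ be the Lie algebra of $\G$, let $\delta_r$ be the dilations, and let $\pi:\G\to V_1$ be the horizontal projection. We call $\G$ \emph{normalized} if $\mathfrak g$ carries an inner product for which the layers are orthogonal and
\begin{equation}\label{normal}
|[a,b]|\le\tfrac1{10}|a||b|\qquad\text{for all }a,b\in\mathfrak g.
\end{equation}
Every Carnot group can be normalized by rescaling the norms on $V_2,\dots,V_s$. We also allow the layers to be infinite dimensional Hilbert spaces. Let $\rho$ be the left invariant Riemannian distance, and put
\begin{equation}\label{metrics}
\rho_r(p,q)=r\,\rho(\delta_{1/r}p,\delta_{1/r}q),\qquad d(p,q)=\inf\{r>0:\rho_r(p,q)\le r\}.
\end{equation}
Then $d$ is the homogeneous metric whose unit ball is the Riemannian unit ball. It is a close relative of the Hebisch--Sikora metrics \cite{HS} used in \cite{CLZ,Li}, and it gives horizontal curves their usual length.

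Fix $A\ge20$. For a nonempty bounded set $E$ and each $k\in\Z$, choose a \emph{net} $\cN_k$, that is, a maximal $2^{-k}$-separated subset of $E$. Define
\begin{equation}\label{bdef}
b_E(x,r)=\min\Big\{1,\ \inf_L\sup_{z\in E\cap B(x,Ar)}\frac{\rho_r(z,L)}r\Big\},\qquad
S(E)=\sum_{k\in\Z}\sum_{x\in\cN_k}b_E(x,2^{-k})^2\,2^{-k},
\end{equation}
where $L$ runs over horizontal lines. These are Li's numbers in another normalization: in a fixed finite dimensional group, $b_E(x,r)$ is comparable to $\widehat\beta_E(x,Ar)^s$ by \cite[Proposition 1.6]{Li}.

For a finite set $F$, let $\TSP(F)$ be the least value of $\sum_i d(x_{i-1},x_i)$ over all enumerations of $F$. Let $\TSP(E)$ be the supremum of $\TSP(F)$ over finite $F\subset E$. In a fixed finite dimensional group, this is comparable to the least length of a curve containing $E$. The \emph{excess} of a continuum (a compact connected set) $\Gamma$ is
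$$
\exc(\Gamma)=\ha^1(\Gamma)-\diam\pi(\Gamma).
$$

\begin{theorem}\label{main}
There is a constant $C$, depending only on $A$, such that in every normalized Carnot group, of any step and of finite or infinite dimension,
\begin{equation}\label{main1}
C^{-1}\exc(\Gamma)\le S(\Gamma)\le C\exc(\Gamma)
\end{equation}
for every continuum $\Gamma$, and
\begin{equation}\label{main2}
C^{-1}\TSP(E)\le\diam E+S(E)\le C\TSP(E)
\end{equation}
for every nonempty bounded set $E$. If $\Gamma$ is a Jordan arc with endpoints $p,q$, then $\exc(\Gamma)$ may be replaced in \eqref{main1} by $\ha^1(\Gamma)-|\pi(p)-\pi(q)|$.
\end{theorem}

Thus the theorems of Schul, Bishop and Krandel hold in all nonabelian Carnot groups at once. For the numbers \eqref{beta} we obtain the following strengthening of Theorem~\ref{CLZthm}. The exponent $2s$ is Li's, and we do not claim that it is optimal in each group. The gain is in the right hand side and in the constant.

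\begin{corollary}\label{cor}
Let $\G$ be a normalized Carnot group of step $s$, and let $d'$ be a metric with $d\le d'\le\Lambda d$. If nets, balls and $\beta$-numbers are taken with respect to $d'$, then every continuum $\Gamma$ satisfies
\begin{equation}\label{corsum}
\sum_{k\in\Z}\sum_{x\in\cN_k}\beta_\Gamma(B(x,A2^{-k}))^{2s}\,2^{-k}\le C(A,\Lambda)\exc(\Gamma).
\end{equation}
In particular, for any homogeneous metric $d'$ on a finite dimensional group,
$$
\int_\G\int_0^\infty\beta_\Gamma(B(x,t))^{2s}\,\frac{dt}{t^Q}\,d\ha^Q(x)\le C(\G,d')\exc(\Gamma).
$$
\end{corollary}

One might hope for a dimension-free bound in the Carnot--Carath\'eodory metric $d_{cc}$, which needs no normalization. This is false, already in step 2.

\begin{theorem}\label{step2}
Take nets, balls and $\beta$-numbers with respect to $d_{cc}$.
\begin{enumerate}[\upshape(1)]
\item In the Heisenberg groups $\Heis^n$, $1\le n\le\infty$, the bound \eqref{corsum} holds with exponent $4$ and a constant depending only on $A$.
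\item For large $n$, the free Carnot group of step $2$ and rank $2n$ contains a geodesic $\Gamma$ of length $2\pi$ such that, for every $p>0$,
$$
\sum_{k\in\Z}\sum_{x\in\cN_k}\beta_\Gamma(B(x,A2^{-k}))^{p}\,2^{-k}\ge c(A,p)\log n.
$$
\end{enumerate}
\end{theorem}

We turn to the third question. Let $X_1,\dots,X_m$ be smooth vector fields on a connected manifold $M$, and suppose that their iterated brackets $X_I$ of length $|I|\le s$ span $TM$, where $s\ge2$. Every H\"ormander system has this property near a given compact set. In place of horizontal lines, at scale $r$ we use integral curves of the fields $\sum v_iX_i$, with $v\in\R^m$ a unit vector, run for time at most $12Ar$. Let $\rho_r$ be the Riemannian distance in which the norm of a vector is the least Euclidean norm of its coefficients with respect to the fields $r^{|I|-1}X_I$. Define $\beta_E$ and $b_E$ by \eqref{beta} and \eqref{bdef}, with $d_{cc}$ in place of $d$.

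\begin{theorem}\label{manifold}
Let $K\subset M$ be compact, let $A$ be sufficiently large, and let $E\subset K$.
\begin{enumerate}[\upshape(1)]
\item If $E$ lies on a rectifiable curve $\Gamma$, then
$$
\sum_{k\ge0}\sum_{x\in\cN_k}\Big(b_E(x,2^{-k})^2+\beta_E(B(x,A2^{-k}))^{2s}\Big)2^{-k}\le C\,\ha^1(\Gamma),
$$
where $C$ depends only on $A$, $K$ and the vector fields.
\item Suppose that $X_1,\dots,X_m$ span a distribution of constant rank. Then $E$ lies on a rectifiable curve if and only if $\sum_{k\ge0}\sum_{x\in\cN_k}b_E(x,2^{-k})^22^{-k}<\infty$.
\end{enumerate}
\end{theorem}

No equiregularity is assumed. When the rank varies, as in the Grushin plane, the integral curves can be far from geodesic. We still characterize the subsets of rectifiable curves, after adding to $b_E^2$ a term which measures this defect and vanishes in Carnot groups (Theorem~\ref{allCC}). We do not know whether that term can be dropped.

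The proofs do not use the earlier traveling salesman theorems. As in \cite{LS1,CLZ,Li}, a curvature bound is combined with a telescoping sum. Our curvature bound comes from deforming paths rather than from the Baker--Campbell--Hausdorff formula. The quantity that telescopes is the least cost of a network approximating $E$ at a given resolution. It resembles the value of the maximum distance problem, which is related to Euclidean $\beta$-numbers in \cite{AGN}. The use of $\TSP(E)$ in spaces that are not geodesic follows Hahlomaa \cite{Ha}.

Section~\ref{PrelimSec} sets up a framework covering both groups and manifolds, and Section~\ref{CurvSec} contains the curvature bound. We prove Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{TSTSec}, Theorem~\ref{step2} in Section~\ref{Step2Sec}, and Theorem~\ref{manifold} in Section~\ref{CCSec}.

\section{Carnot preliminaries}\label{PrelimSec}

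Balls are closed. A subset of $E$ is \emph{$r$-dense} if every point of $E$ is within distance $r$ of one of its points. Until Section~\ref{CCSec}, the constants $C$ and those implicit in $\lesssim$ depend only on $A$.

Let $V=V_1\oplus\dots\oplus V_s$ be an orthogonal sum of Hilbert spaces. For $a\in V$, write $a_\perp=a-a_1$ and $D_ra=\sum_jr^{j-1}a_j$. A \emph{graded frame} on a connected manifold $M$ is a linear map $a\mapsto X_a$ from $V$ to smooth vector fields which span every tangent space. Put $X^r_a=X_{D_ra}$. An \emph{$r$-path} is a curve $\gamma$ together with a piecewise smooth $V$-valued \emph{control} $u$ such that $\gamma'=X^r_u(\gamma)$. Its length is $\int|u|$. Let $\rho_r(p,q)$ be the infimal length of an $r$-path from $p$ to $q$, and define $d$ from $\rho_r$ as in \eqref{metrics}. This is a version of the metric of Nagel, Stein and Wainger \cite{NSW}.

An $r$-path with control $u$ is also an $R$-path with control $D_{r/R}u$. Hence
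\begin{equation}\label{mono}
(r/R)^{s-1}\rho_r\le\rho_R\le\rho_r\qquad\text{for }r\le R.
\end{equation}
In particular $\rho_{r+R}(p,z)\le\rho_r(p,q)+\rho_R(q,z)$, which gives the triangle inequality for $d$. It also follows from \eqref{mono} that, for any pair of points,
\begin{equation}\label{basic}
\rho_r\le d\ \text{ if }d<r,\qquad d\le\max\{\rho_r,r\},\qquad d\le r(\rho_r/r)^{1/s}\ \text{ if }\rho_r\le r.
\end{equation}
A path with control in $V_1$ is an $r$-path of the same length for every $r$, so $d\le d_{cc}$.

Our one assumption on the frame is that
\begin{equation}\label{structure}
[X^r_a,X^r_b]=X^r_{c(a,b)},\qquad c(a,b)\perp V_1,\qquad|c(a,b)|\le\frac{|a||b|}{10r},
\end{equation}
where the bilinear map $c$ may depend on $r$ and, smoothly, on the point of $M$.

In a Carnot group we take $V=\mathfrak g$ and the left invariant fields, which gives the metrics \eqref{metrics}. Since $[D_ra,D_rb]=D_r[a,b]/r$, condition \eqref{normal} implies \eqref{structure}. The same identity shows that \eqref{normal} can be achieved by replacing $|a|$ with $|D_\lambda a|$ for small $\lambda$. All flows are complete, and we put $r_0=\infty$. Along an $r$-path we have $(\pi\circ\gamma)'=u_1$. Thus $|\pi(p)-\pi(q)|\le d(p,q)\le d_{cc}(p,q)$, so horizontal lines are isometric to $\R$ and horizontal curves have the same length in $d$ and $d_{cc}$.

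In Section~\ref{CCSec} the set $E$ will lie in a compact set, near which \eqref{structure} holds for small $r$. Every construction below at a point $x\in E$ and a scale $r$ stays within distance $O(r)$ of $x$, and uses \eqref{structure} only at scales at most $12Ar$. It is therefore valid for $r\le r_0$, for some $r_0>0$. We assume $r\le r_0$ whenever \eqref{structure} is used.

A \emph{segment} with direction $v$, where $v\in V_1$ and $|v|=1$, is an integral curve $L:[0,T]\to M$ of $X_v$. Its \emph{slack} is $\sigma(L)=T-d(L(0),L(T))\ge0$. For $x\in E$ we define $b_E(x,r)$ by \eqref{bdef}, using segments with $T\le12Ar$. We also put
\begin{equation}\label{alpha}
\alpha_E(x,r)^2=\min\Big\{1,\ \inf_L\Big(\sup_{z\in E\cap B(x,Ar)}\frac{\rho_r(z,L)^2}{r^2}+\frac{\sigma(L)}r\Big)\Big\},
\end{equation}
where the infimum is over segments with $T\le12Ar$ whose endpoints lie outside $B(x,2Ar)$. Clearly $b_E\le\alpha_E$.

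In a Carnot group, $\alpha_E=b_E$, and it does not matter whether $b_E$ is defined by lines or by segments. Indeed, suppose that a line $L$ passes at $\rho_r$-distance less than $r$ from each point of $E\cap B(x,Ar)$, and parametrize it so that $d(x,L(0))\le r$. Only the points $L(t)$ with $|t|\le(A+2)r$ are relevant. The restriction of $L$ to $|t|\le3Ar$ is admissible in \eqref{alpha} and has no slack.

The next lemma is the only place where \eqref{structure} enters. The variation formula behind it is standard; compare \cite[Section 1]{CF}.

\begin{lemma}\label{deform}
\begin{enumerate}[\upshape(1)]
\item Let $\gamma,\tilde\gamma$ be $r$-paths on $[0,T]$ with the same initial point, with controls $u,\tilde u$, and with lengths at most $12Ar$. Then there is an $r$-path from $\gamma(T)$ to $\tilde\gamma(T)$ whose control $W$ satisfies
$$
\int|W|\lesssim\int|\tilde u-u|\qquad\text{and}\qquad\int W_1=\int(\tilde u_1-u_1).
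$$
\item Let $\gamma$ be an $r$-path on $[0,T]$ with control $u$. Let $w:[0,T]\to V$ be continuous and piecewise smooth, with $w(0)=w(T)=0$ and $|w|\lesssim r$. Then the endpoints of $\gamma$ are joined by an $r$-path with control $u+w'+z$, where
$$
z\perp V_1\qquad\text{and}\qquad|z|\le\big(e^{|w|/(10r)}-1\big)(|u|+|w'|).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(t,\tau)$ be a family of curves with $\partial_t\Phi=X^r_U(\Phi)$, and let $W$ solve
\begin{equation}\label{variation}
\partial_tW=\partial_\tau U+c(W,U),
\end{equation}
with $c$ evaluated at $\Phi$. In coordinates, $J=\partial_\tau\Phi-X^r_W(\Phi)$ satisfies
$$
\partial_tJ=(\nabla X^r_U)J+[X^r_W,X^r_U]-X^r_{c(W,U)}=(\nabla X_U^r)J,
$$
where $\nabla X$ denotes the Jacobian matrix. So if $\partial_\tau\Phi=X^r_W(\Phi)$ at $t=0$, the same holds for all $t$.

For (1), take $U=(1-\tau)u+\tau\tilde u$ for $\tau\in[0,1]$, keep the initial point fixed, and let $W(0,\tau)=0$. The required path is $\Phi(T,\cdot)$. Gr\"onwall's inequality gives $|W(T,\tau)|\le e^{2A}\int|\tilde u-u|$. Since $c\perp V_1$, we also have $W_1(T,\tau)=\int(\tilde u_1-u_1)$.

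For (2), let $\Phi(t,\tau)$ be the result of flowing $\gamma(t)$ along $X^r_{w(t)}$ for time $\tau$, and exchange the roles of the two variables. The path $\Phi(\cdot,\tau)$ has control $U$, where $\partial_\tau U=w'+c(U,w)$ and $U(\cdot,0)=u$. Then $Z=U-u-\tau w'$ is orthogonal to $V_1$, vanishes at $\tau=0$, and satisfies $|\partial_\tau Z|\le\frac{|w|}{10r}(|Z|+|u|+|w'|)$. Take $z=Z(\cdot,1)$.
\end{proof}

\section{Curvature bound for a graded frame}\label{CurvSec}

In this section we prove the following estimate. The points $p_i$ approximate $E$ only up to an error $\ve r$. It is essential that this error appears in the conclusion multiplied by the flatness of $E$ at scale $\ve r$, with a constant that does not depend on $\ve$.

\begin{theorem}\label{curvature}
Let $x\in E$, $0<\ve\le1/100$, $\delta=\ve r$ and $0\le g\le\delta$. Suppose that $p_0,\dots,p_n\in E$ satisfy:
\begin{enumerate}[\upshape(a)]
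\item $d(p_{i-1},p_i)\le2\delta$ for all $i$, and $\sum_id(p_{i-1},p_i)\le d(p_0,p_n)+g$;
\item $p_0,p_n\notin B(x,5Ar)$ and $d(p_0,p_n)\le11Ar$;
\item every point of $E\cap B(x,Ar)$ is within $4\delta$ of some $p_i$.
\end{enumerate}
Then, with $C_0$ depending only on $A$,
$$
\alpha_E(x,r)^2\le C_0\Big(\frac gr+\ve^2\sup_{y\in E\cap B(x,Ar)}\alpha_E(y,\delta)^2\Big).
$$
\end{theorem}

\subsection{Preliminary lemmas}

A \emph{chain} through points $p_0,\dots,p_n$ consists of numbers $\ell_i>0$ and, for each $i$, an $\ell_i$-path from $p_{i-1}$ to $p_i$ which takes time $\ell_i$ and has control of norm at most $1$. Such a path exists whenever $\ell_i>d(p_{i-1},p_i)$. Indeed, by \eqref{basic} there is an $\ell_i$-path of length less than $\ell_i$, and we reparametrize it by a primitive of $(|u|^2+\kappa^2)^{1/2}$ with a suitable $\kappa>0$.

Concatenating the controls gives a function $u:[0,\ell]\to V$, where $\ell=\sum\ell_i$. The chain reaches $p_i$ at time $t_i=\ell_1+\dots+\ell_i$. Its \emph{defect} is $e=\ell-d(p_0,p_n)$, and the triangle inequality gives
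\begin{equation}\label{chain}
t_j-t_i-e\le d(p_i,p_j)\le t_j-t_i\qquad\text{for }i\le j.
\end{equation}
The first lemma expresses the uniform convexity of $d$.

\begin{lemma}\label{convex}
If a chain has $\ell_i\le\ell/4$ for all $i$, then there is a unit vector $v\in V_1$ with $\int_0^\ell|u-v|^2\le8e$.
\end{lemma}

\begin{proof}
Put $\bar u=\ell^{-1}\int u_1$, $\theta=(1-|\bar u|^2)^{1/2}$ and $R=\ell(1-\theta^2/4)\ge3\ell/4$. Since $|u|\le1$,
$$
\frac1\ell\int_0^\ell\big(|u_1-\bar u|^2+|u_\perp|^2\big)\le\theta^2.
$$
As $\ell_i/R\le1/3$, the chain is an $R$-path with control $u_1+y$, where $y\perp V_1$ and $|y|\le|u_\perp|/3$. The function $w(t)=\int_0^t(\bar u-u_1)$ vanishes at both ends, so $|w|\le\ell\theta/2\le2R\theta/3$. Lemma~\ref{deform}(2) gives an $R$-path from $p_0$ to $p_n$ with control $\bar u+y+z$, where $z\perp V_1$ and $|z|\le3(e^{\theta/15}-1)\le\theta/3$. The mean square of this control is at most
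$$
1-\theta^2+(2\theta/3)^2\le(1-\theta^2/4)^2.
$$
Hence $\rho_R(p_0,p_n)\le R$, so $d(p_0,p_n)\le R$ and $\ell\theta^2\le4e$. Choose a unit vector $v\in V_1$ with $\langle\bar u,v\rangle=|\bar u|$. Then $\int|u-v|^2\le2\ell(1-|\bar u|)\le2\ell\theta^2\le8e$.
\end{proof}

The second lemma expresses uniform smoothness. Let $L$ be a segment with direction $v$ and $T\le12Ar$, and let $0<\xi\le1$. Suppose that $p$ is reached from $L(t)$ by an $r$-path with control $u$ and length at most $\xi r$. We then call $t+\int\langle u,v\rangle$ a \emph{height} of $p$. A point may have several heights. In a Carnot group the only one is $\langle\pi(p)-\pi(L(0)),v\rangle$.

\begin{lemma}\label{smooth}
If $p$ and $q$ have heights $h_p$ and $h_q$, then
$$
d(p,q)\le\max\{|h_p-h_q|,r\}+C\xi^2r.
$$
\end{lemma}

\begin{proof}
Let $p$ and $q$ be reached from $L(t)$ and $L(t+\tau)$. Travel from $p$ back to $L(t)$, then along $L$, and then out to $q$. Parametrize this $r$-path by $[0,1]$, so that the first and last parts each take time $\xi/3$ with control of norm at most $4r$, and the middle part has constant control. The resulting control $u$ and its mean $\bar u$ satisfy
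$$
|u|\lesssim r,\qquad\int_0^1|u-\tau v|\lesssim\xi r,\qquad\langle\bar u,v\rangle=h_q-h_p.
$$
Let $w$ be the primitive of $\bar u-u$ which vanishes at $0$ and $1$. Then $|w|\lesssim\xi r$. By Lemma~\ref{deform}(2), $p$ and $q$ are joined by an $r$-path with control $\bar u+z$, where $z\perp V_1$ and $|z|\lesssim\xi r$. The component of this control along $v$ is $h_q-h_p$, and the rest has norm $\lesssim\xi r$. Thus
$$
\rho_r(p,q)\le\big(|h_p-h_q|^2+C\xi^2r^2\big)^{1/2}\le\max\{|h_p-h_q|,r\}+C\xi^2r,
$$
and \eqref{basic} finishes the proof.
\end{proof}

We will use flatness through a purely metric consequence. Consider the numbers $\eta>0$ for which there is a function $h:E\cap B(x,20r)\to\R$ with
\begin{equation}\label{straight}
|h(p)-h(q)|-\eta r\le d(p,q)\le\max\{|h(p)-h(q)|,r\}+\eta r\qquad\text{for all }p,q.
\end{equation}
Let $\eta_E(x,r)$ be the smaller of $1$ and the infimum of these numbers.

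\begin{lemma}\label{etaalpha}
We have $\eta_E(x,r)\lesssim\alpha_E(x,r)^2$.
\end{lemma}

\begin{proof}
Let $\xi>\alpha_E(x,r)$. We may assume that $\xi$ is small in terms of $A$. Choose a segment $L$ as in \eqref{alpha} with $\sigma(L)<\xi^2r$ and $\rho_r(p,L)<\xi r$ for all $p\in E\cap B(x,Ar)$. Let $h(p)$ be a height of $p$. Lemma~\ref{smooth} gives the upper bound in \eqref{straight} with $\eta=C\xi^2$.

The points $L(0)$ and $L(T)$ have heights $0$ and $T$, and they lie at distance at least $Ar$ from $B(x,Ar)$. Since $-r\le h\le T+r$, Lemma~\ref{smooth} forces
$$
d(L(0),p)\le h(p)+C\xi^2r\qquad\text{and}\qquad d(q,L(T))\le T-h(q)+C\xi^2r.
$$
Therefore $T-\xi^2r\le d(L(0),L(T))\le T+h(p)-h(q)+d(p,q)+2C\xi^2r$. As $p$ and $q$ can be exchanged, this is the lower bound in \eqref{straight}.
\end{proof}

\subsection{Proof of Theorem~\ref{curvature}}

Let $\mu$ be the supremum in the statement, and fix $g'\in(g,2\delta)$. Choose a chain through $p_0,\dots,p_n$ with all $\ell_i\le3\delta$ and with defect at most $g'$. By (b) and (c), $9Ar\le\ell\le12Ar$. Let $v$ be given by Lemma~\ref{convex}, and let $L:[0,\ell]\to M$ be the segment from $p_0$ with direction $v$.

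Fix $y\in E\cap B(x,Ar)$. We estimate its distance to $L$ by inserting it in the chain. Choose $k$ with $d(y,p_k)\le4\delta$. By (b), both $t_k$ and $\ell-t_k$ are at least $3Ar$. So there are $i<k<j$ such that $t_k-t_i$ and $t_j-t_k$ lie in $[10\delta,13\delta]$. By \eqref{chain}, the distances $d(p_i,y)$ and $d(y,p_j)$ lie in $[4\delta,17\delta]$, and $d(p_i,p_j)$ exceeds each of them by at least $4\delta$. Moreover,
$$
\partial:=d(p_i,y)+d(y,p_j)-d(p_i,p_j)\le10\delta.
$$
Suppose that $h$ satisfies \eqref{straight} at the point $y$ and scale $\delta$, with some $\eta<1$. Then each of these three distances differs by at most $\eta\delta$ from the corresponding increment of $h$. The largest increment is the one between $p_i$ and $p_j$, so $h(y)$ lies between $h(p_i)$ and $h(p_j)$, and $\partial\le3\eta\delta$. In all cases, Lemma~\ref{etaalpha} gives
\begin{equation}\label{detour}
\partial\le10\,\eta_E(y,\delta)\,\delta\lesssim\mu\delta.
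\end{equation}

Now form a chain through $p_0,\dots,p_i,y,p_j,\dots,p_n$, keeping the old paths before $p_i$ and after $p_j$. We can take the two new steps to last at most $18\delta$ each, and the defect to be at most $2g'+\partial$. Let $\tilde u$ be the new control, let $\tilde v$ be given by Lemma~\ref{convex}, and let $t_y$ be the time at which $y$ is reached. Since $\tilde u=u$ on $[0,t_i]$ and $t_i\ge r$, we have $r|\tilde v-v|^2\lesssim g'+\partial$. By the Cauchy--Schwarz inequality and \eqref{detour},
\begin{align*}
\int_0^{t_y}|\tilde u-v|&\le\int_0^{t_i}|u-v|+\int_{t_i}^{t_y}|\tilde u-\tilde v|+18\delta|\tilde v-v|\\
&\lesssim(g'r)^{1/2}+\big(\delta(g'+\partial)\big)^{1/2}\lesssim r\,(g'/r+\ve^2\mu)^{1/2}.
\end{align*}
All steps last less than $r$. Viewing the chains as $r$-paths therefore keeps the $V_1$-part of their controls and only shrinks the rest. By Lemma~\ref{deform}(1),
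$$
\rho_r(y,L(t_y))\le\xi r,\qquad\text{where }\xi=C(g'/r+\ve^2\mu)^{1/2}.
$$
We may assume that $\xi\le1$. Note that $2r\le t_y\le\ell-2r$.

It remains to estimate the slack of $L'=L|_{[2r,\ell-2r]}$. Apply Lemma~\ref{deform}(1) to $L$ and the original chain. It shows that $p_n$ is reached from $L(\ell)$ by an $r$-path of length at most $\xi r$, with height $\int_0^\ell\langle u,v\rangle\in[\ell-r,\ell]$. By Lemma~\ref{smooth}, $d(L(\ell-2r),p_n)\le2r+C\xi^2r$. Hence
$$
\ell-g'\le d(p_0,p_n)\le4r+d(L(2r),L(\ell-2r))+C\xi^2r,
$$
which says that $\sigma(L')\le g'+C\xi^2r$. The endpoints of $L'$ are within $3r$ of $p_0$ and $p_n$, so $L'$ is admissible in \eqref{alpha}. Letting $g'\to g$ proves the theorem. \qed

\section{Using Theorem~\ref{curvature} to prove Theorem~\ref{main}}\label{TSTSec}

The first three subsections apply to any graded frame satisfying \eqref{structure}. They use no doubling property.

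\subsection{Preliminaries: networks}

Assume that $\TSP(E)<\infty$. Then every $r$-separated set $Y\subset E$ satisfies
\begin{equation}\label{count}
r\,(\#Y-1)\le\TSP(E).
\end{equation}
Fix points $o_-,o_+\in E$. A family of sets is \emph{connected} if its intersection graph is connected. A \emph{$\delta$-network} is a finite connected family of finite nonempty subsets of $E$, called \emph{edges}, with two properties. The union of the edges, whose points are the \emph{vertices}, contains $o_\pm$ and is $\delta$-dense in $E$. Every edge of diameter greater than $\delta$ has exactly two points. The \emph{cost} of a $\delta$-network is
$$
\sum_U\big(\diam U+(\diam U-\delta)_+\big),
$$
summed over its edges. Let $H(\delta)$ be the infimal cost. The function $H$ is nonincreasing, and
\begin{equation}\label{Hbounds}
d(o_-,o_+)\le H(\delta)\le2\TSP(E).
\end{equation}

Suppose that $E$ is a continuum with $\ha^1(E)<\infty$. Any two of its points are joined by a rectifiable Jordan arc in $E$ \cite[Theorem 4.4.7]{AT}. So any finite subset lies on a finite tree of arcs in $E$, whose total length is at most $\ha^1(E)$. Walking around the tree shows that $\TSP(E)\le2\ha^1(E)$. Cutting the tree into short arcs, and taking their pairs of endpoints as edges, shows that
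\begin{equation}\label{Hcont}
H(\delta)\le\ha^1(E).
\end{equation}

Fix a power of two $\ve\le1/100$ with $C_0\ve\le1/2$. It depends only on $A$. Given $r$, put
$$
\delta=\ve r,\qquad\Delta(r)=H(\ve r)-H(26Ar).
$$
Let $\Delta>\Delta(r)$, and fix a $\delta$-network of cost less than $H(26Ar)+\Delta$. Call an edge \emph{long} if its diameter exceeds $2\delta$, and let $N$ be the number of long edges.

Let $\cF$ be a subfamily with no long edges. A \emph{terminal} of $\cF$ is a vertex of $\cF$ which is one of $o_\pm$ or belongs to an edge outside $\cF$. The set $W(\cF)$ of terminals is nonempty whenever $\cF$ is. Define the \emph{gain}
$$
g(\cF)=\sum_{U\in\cF}\diam U-\diam W(\cF),\qquad g(\emptyset)=0.
$$

\begin{lemma}\label{gain}
We have $N\delta\le\Delta$. If $\cF_1,\dots,\cF_m$ are disjoint subfamilies with no long edges, and the union of each has diameter at most $25Ar$, then $\sum_ig(\cF_i)\le\Delta$.
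\end{lemma}

\begin{proof}
Replace each nonempty $\cF_i$ by the single edge $W(\cF_i)$. The new family is connected, because a path of edges between two surviving vertices enters and leaves $\cF_i$ only at terminals. It contains $o_\pm$, and every lost vertex is within $25Ar$ of a surviving one. So it is a $26Ar$-network. In passing from $\delta$ to $26Ar$, the cost of each long edge drops by at least $\delta$. Therefore $N\delta+\sum_ig(\cF_i)\le\Delta$. The first claim is the case $m=0$.
\end{proof}

Call $x\in E$ \emph{ordinary} if $B(x,5Ar)$ contains neither $o_-$ nor $o_+$ and meets no long edge. In that case let $\cF_x$ be the family of edges meeting $B(x,5Ar)$, and put $g_x=\max_{\cF\subset\cF_x}g(\cF)\ge0$. The union of $\cF_x$ has diameter at most $11Ar$.

\begin{lemma}\label{onechain}
If $x$ is ordinary and $g_x\le\delta$, then there are points satisfying the hypotheses of Theorem~\ref{curvature} with $g=g_x$.
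\end{lemma}

\begin{proof}
Let $\cC$ be a connected component of $\cF_x$ with a vertex in $B(x,Ar+\delta)$. Its terminals lie outside $B(x,5Ar)$. Join two terminals at maximal distance by a sequence $p_0,\dots,p_n$ with $p_{i-1},p_i\in U_i$, where the $U_i$ are distinct edges of $\cC$. Then
$$
\sum_id(p_{i-1},p_i)+\sum_{U\in\cC\setminus\{U_1,\dots,U_n\}}\diam U\le d(p_0,p_n)+g_x.
$$
This proves (a) and (b). It also shows that the unused edges have total diameter at most $\delta$. Since $\cC$ is connected, each of its vertices is within $3\delta$ of some $p_i$. In particular some $p_i$ lies in $B(x,2Ar)$, so $\sum_{U\in\cC}\diam U\ge6Ar$.

If there were two such components, their union would have gain at least $12Ar-11Ar>\delta$. Hence $\cC$ contains every vertex in $B(x,Ar+\delta)$. The vertices are $\delta$-dense, so (c) follows.
\end{proof}

\subsection{Bounding the sum}

The marked points contribute through
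$$
\omega(r)=\sup\{\alpha_E(x,r)^2r:x\in E,\ d(x,\{o_-,o_+\})\le5Ar\}\le r.
$$

\begin{proposition}\label{necessary}
Let $2^{-k_0}\le r_0$, and let $\cN_k\subset E$ be any $2^{-k}$-separated sets. Then
$$
\sum_{k\ge k_0}\sum_{x\in\cN_k}\alpha_E(x,2^{-k})^22^{-k}\lesssim\sup_\delta H(\delta)-d(o_-,o_+)+\sum_{k\ge k_0}\omega(2^{-k}).
$$
\end{proposition}

\begin{proof}
We first treat widely separated balls. Let $\Sigma(r)$ be the supremum of $\sum_{x\in Y}\alpha_E(x,r)^2r$ over all $12Ar$-separated sets $Y\subset E$, and fix such a set. At most two points of $Y$ are within $5Ar$ of $\{o_-,o_+\}$, and at most $2N$ are within $5Ar$ of a long edge. The others are ordinary and satisfy
$$
\alpha_E(x,r)^2r\le Cg_x+\tfrac12\sup_{y\in E\cap B(x,Ar)}\alpha_E(y,\delta)^2\delta.
$$
This follows from Lemma~\ref{onechain} and Theorem~\ref{curvature} if $g_x\le\delta$, and it is trivial otherwise. The families $\cF_x$ are disjoint, so $\sum g_x\le\Delta$ by Lemma~\ref{gain}. Any choice of one point $y\in E\cap B(x,Ar)$ for each $x$ gives a $12A\delta$-separated set. Summing and letting $\Delta\to\Delta(r)$, we get
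$$
\Sigma(r)\le C\Delta(r)+2\omega(r)+\tfrac12\Sigma(\ve r).
$$
By \eqref{count}, $\Sigma$ is bounded near $0$. Iteration therefore gives
\begin{equation}\label{iterate}
\Sigma(r)\lesssim\sum_{j\ge0}2^{-j}\big(\Delta(\ve^jr)+\omega(\ve^jr)\big).
\end{equation}

Now let $r=2^{-k}$. The balls $B(y,r/3)$, $y\in\cN_k$, are disjoint. Discard the at most $2N$ points whose ball meets a long edge. Divide the rest into clusters by repeating the following step: choose a remaining point $x$ with $\alpha_E(x,r)$ maximal, and remove all remaining points of $B(x,12Ar)$ as one cluster. The chosen points are $12Ar$-separated. So the clusters with fewer than $200A$ points contribute at most $200A\,\Sigma(r)$ to $\sum_{y}\alpha_E(y,r)^2r$.

Consider a cluster with $n\ge200A$ points. For each of its points $y$, the network has a vertex within $\delta$ of $y$ and a vertex outside $B(y,r/3)$. Thus the edges meeting $B(y,r/3)$ have total diameter at least $r/3-\delta\ge r/4$. None of these edges is long, so none meets two of the balls. The edges obtained from the whole cluster form a family whose union has diameter at most $25Ar$, and whose gain is at least
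$$
nr/4-25Ar\ge nr/8.
$$
By Lemma~\ref{gain}, such clusters contain at most $8\Delta/r$ points altogether. We conclude that
\begin{equation}\label{clusters}
\sum_{y\in\cN_k}\alpha_E(y,r)^2r\lesssim\Sigma(r)+\Delta(r).
\end{equation}
Since $H$ is monotone, telescoping and \eqref{Hbounds} give $\sum_k\Delta(2^{-k})\lesssim\sup H-d(o_-,o_+)$. Together with \eqref{iterate} and \eqref{clusters}, this proves the proposition.
\end{proof}

A segment through $x$ shows, by \eqref{basic}, that $b_E(x,r)\le\diam E/r$. So the scales larger than $\diam E$, where $\cN_k$ has at most one point, contribute at most $2\diam E$ to the sum of $b_E^2r$. For the other scales we use Proposition~\ref{necessary}, \eqref{Hbounds} and $\omega(r)\le r$. This gives
\begin{equation}\label{tspbound}
\sum_{2^{-k}\le r_0}\ \sum_{x\in\cN_k}b_E(x,2^{-k})^22^{-k}\lesssim\TSP(E).
\end{equation}

\subsection{Bounding the length}

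Here $E$ may be any bounded metric space.

\begin{proposition}\label{sufficient}
Let $\cN_k\subset E$ be $2^{-k}$-dense, put $S_k=\sum_{x\in\cN_k}\eta_E(x,2^{-k})2^{-k}$, and suppose that $\diam E\le16\cdot2^{-k_0}$. Then
$$
\ha^1(E)\le\diam E+C\sum_{k\ge k_0}S_k.
$$
If $F\subset E$ is finite and $2^{-n}$-separated, where $n\ge k_0$, then
$$
\TSP(F)\le4\diam E+C\sum_{k=k_0}^{n+4}S_k.
$$
\end{proposition}

\begin{proof}
Let $F\subset E$ be any nonempty set. A \emph{$k$-cover} is a finite connected family of subsets of $F$ of two kinds. The \emph{patches} cover $F$, have diameter at most $16\cdot2^{-k}$, and cost their diameter. The \emph{bridges} have two points and cost half their diameter. The single patch $F$ is a $k_0$-cover. We claim that, if $S_k<\infty$ and $\kappa>0$, every $k$-cover can be changed into a $(k+1)$-cover at an additional cost of at most $CS_k+\kappa$.

The claim with $F=E$ gives the first estimate. If $F$ is $2^{-n}$-separated, the patches of an $(n+5)$-cover are single points, and the bridges form a connected graph on $F$. Walking around a spanning tree gives the second estimate.

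To prove the claim, put $r=2^{-k}$. Call a patch \emph{big} if its diameter exceeds $8r$. Only big patches need to be replaced. Call $x\in\cN_k$ \emph{flat} if $\eta_E(x,r)<1$. There are at most $S_k/r$ non-flat points.

\emph{Non-flat balls.} For each non-flat $x$, add $F\cap B(x,r)$ as a patch if it is nonempty, and choose a point in it. Consider the graph which joins two chosen points when their distance is at most $20r$, and add the edges of a spanning forest as bridges. All this costs at most $12S_k$. A big patch which meets no ball $B(x,r)$ with $x$ flat is now covered by a connected family of new sets, and we delete it.

\emph{Flat balls.} Assign each remaining big patch to a flat point $x$ such that it meets $B(x,r)$. The patch then lies in $B(x,17r)$. If five or more patches are assigned to $x$, replace them by their union, which lowers the sum of the diameters. So at most four sets $U\subset B(x,17r)$ are assigned to $x$, each of diameter greater than $8r$. Let $\eta_E(x,r)<\eta<1$. It is enough to cover each $U$ by a connected family of bridges and of patches of diameter at most $8r$, with cost at most $\diam U+C\eta r$.

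Choose $h$ satisfying \eqref{straight}. Since $\eta>\eta_E(x,r)$, we may round $h$ so that it takes finitely many values. By \eqref{straight},
$$
7r\le\diam h(U)\le\diam U+\eta r\le35r.
$$
Split $h(U)\subset\R$ into groups by cutting at every gap longer than $4r$, and let $J$ be the number of these gaps. Across a gap of length $\lambda$, place a bridge between preimages of its endpoints. It costs at most
$$
(\lambda+\eta r)/2\le\lambda-2r+\eta r.
$$
Divide the convex hull of each group of diameter at least $r$ into consecutive closed intervals, with endpoints in $h(U)$ and lengths in $[r,6r]$. The preimage in $U$ of an interval of length $\lambda$ is a patch of diameter at most $\lambda+\eta r\le7r$, and consecutive patches intersect. The preimage of a group of diameter less than $r$ is a single patch of diameter at most $r+\eta r$.

Groups of the last kind occur only if $J\ge1$, and there are at most $J+1\le2J$ of them. So their cost is offset by the saving of $2r$ on each bridge. The number of new sets is bounded, and their total cost is at most $\diam h(U)+C\eta r$. This proves the claim.
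\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that $\alpha_E=b_E$ and $r_0=\infty$. We may assume that the sets have more than one point. The upper bound in \eqref{main2} is \eqref{tspbound}. The lower bound follows from Proposition~\ref{sufficient} and Lemma~\ref{etaalpha}.

The same two results give $\ha^1(\Gamma)\le\diam\Gamma+CS(\Gamma)$. Choose $r=2^{-k}$ with $4r<\diam\Gamma\le8r$, and let $x\in\cN_k$. Differences of heights have the form $\langle\pi(p)-\pi(q),v\rangle$. So if $b_\Gamma(x,r)$ is small, Lemma~\ref{smooth} gives
$$
\diam\Gamma\le\diam\pi(\Gamma)+Cb_\Gamma(x,r)^2r.
$$
If $b_\Gamma(x,r)$ is not small, this is trivial. The lower bound in \eqref{main1} follows.

For the upper bound, assume that $\ha^1(\Gamma)<\infty$, and put $D=\diam\pi(\Gamma)$. Choose $q_\pm\in\Gamma$ and a unit vector $v\in V_1$ with $\pi(q_+)-\pi(q_-)=Dv$. The $1$-Lipschitz function $f=\langle\pi(\cdot),v\rangle$ attains its extreme values on $\Gamma$ at $q_\pm$. Given $k_0$, let $R>6A2^{-k_0}$. Let $E$ be the union of $\Gamma$ and the two horizontal segments from $q_\pm$ to $o_\pm=q_\pm\exp(\pm Rv)$. Then
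$$
\ha^1(E)\le\ha^1(\Gamma)+2R\qquad\text{and}\qquad d(o_-,o_+)\ge D+2R.
$$
The function $f$ shows that the points of $E$ at distance less than $R$ from $o_\pm$ lie on the corresponding segment. Hence $\omega(2^{-k})=0$ for $k\ge k_0$. Since $b_\Gamma\le b_E$, Proposition~\ref{necessary} and \eqref{Hcont} give
$$
\sum_{k\ge k_0}\sum_{x\in\cN_k}b_\Gamma(x,2^{-k})^22^{-k}\lesssim\ha^1(\Gamma)-D.
$$
Now let $k_0\to-\infty$.

Finally, let $\Gamma$ be an arc from $p$ to $q$. Along it $f$ takes two values at distance $D$, so $\ha^1(\Gamma)\ge2D-|f(p)-f(q)|$. Therefore $\exc(\Gamma)\le\ha^1(\Gamma)-|\pi(p)-\pi(q)|\le2\exc(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $\Lambda$ is a power of two. Mark with a prime the balls and numbers defined using $d'$. Let $b^*$ denote the number $b$ for the metric $d$, with $A\Lambda$ in place of $A$. Since $B'(x,Ar)\subset B(x,Ar)$, \eqref{mono} and the last inequality of \eqref{basic} give
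\begin{equation}\label{transfer}
b'_E(x,r)\le b^*_E(x,r/\Lambda)\qquad\text{and}\qquad\beta'_E(B'(x,Ar))^s\le b^*_E(x,r/\Lambda).
\end{equation}
A set which is $r$-separated for $d'$ is $r/\Lambda$-separated for $d$. Our proof of the upper bound in \eqref{main1} used only the separation of the nets, so \eqref{corsum} follows.

In a finite dimensional group, a constant multiple of any homogeneous metric satisfies the hypothesis for some $\Lambda$. Suppose that $2^{-k-1}<t\le2^{-k}$ and that $B'(y,t)$ meets $\Gamma$. Then $B'(y,t)\subset B'(x,3\cdot2^{-k})$ for some $x\in\cN_k$, and $\beta'_\Gamma(B'(y,t))\le2A\beta'_\Gamma(B'(x,A2^{-k}))$. For given $x$, these points $y$ have measure at most $C(\G,d')2^{-kQ}$. So the integral is bounded by a multiple of the sum in \eqref{corsum}.
\end{proof}

\section{Step 2 groups}\label{Step2Sec}

\begin{proof}[Proof of Theorem~\ref{step2}]
(1) Normalize $\Heis^n$ by giving the standard central vector $Z$ the norm $1/10$. Suppose that $d(0,p)<1$, and join $0$ to $p$ by a $1$-path of length less than $1$. The horizontal lift of its projection has length less than $1$. Its endpoint differs from $p$ by $\exp(zZ)$ with $|z|\le10$, and this difference is made up by lifting a circle of area $|z|$. Hence $d_{cc}(0,p)\le1+\sqrt{40\pi}<16$. By homogeneity $d\le d_{cc}\le16d$, and Corollary~\ref{cor} applies.

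(2) Here $V_1=\R^{2n}$, and $V_2$ consists of the skew symmetric matrices, with $[a,b]=a\wedge b$. Put $h_n=\sum_{j\le n}1/j$ and $c_j=(jh_n)^{-1/2}$. Let $\gamma:[0,2\pi]\to\G$ start at $0$ and have the unit horizontal control
$$
u(t)=\sum_{j=1}^nc_j\big(\cos(jt)\,e_{2j-1}+\sin(jt)\,e_{2j}\big).
$$
Curves of this form are known to be minimizing \cite{Br}, and we recall why. A horizontal curve on $[0,2\pi]$ with the same endpoints has a control of mean zero, say $\tilde u=\sum_{j\ge1}(a_j\cos jt+b_j\sin jt)$. Its endpoint is $\exp Z$, where $Z=\pi\sum_jj^{-1}a_j\wedge b_j$. Let $\lambda_i$ be half the distance, in the trace norm, from $Z$ to the matrices of rank at most $2i$. Then
$$
\sum_{i\ge0}\lambda_i\le\pi\sum_{i\ge0}\sum_{j>i}\frac{|a_j||b_j|}j=\pi\sum_j|a_j||b_j|\le\frac12\int_0^{2\pi}|\tilde u|^2.
$$
A best approximation of given rank in the trace norm is obtained by truncating the singular value decomposition \cite{Mi}. Since $c_j^2/j$ decreases, equality holds throughout when $\tilde u=u$. Thus $\gamma$ minimizes energy, and so it is an isometric embedding of $[0,2\pi]$. Let $\Gamma$ be its image.

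If $x,y\in\Gamma$ and $d_{cc}(x,y)=r\le1$, then
$$
|\pi(x)-\pi(y)|^2=\sum_{j\le n}\frac{4\sin^2(jr/2)}{j^3h_n}\le r^2\,\frac{\log(1/r)+C}{\log n}.
$$
For large $n$ and $n^{-1/100}\le r\le1$, the right hand side is at most $r^2/25$. If $x$ and $y$ are both within $\tau$ of a horizontal line, then $r\le|\pi(x)-\pi(y)|+4\tau$, so $\tau\ge r/5$. Hence $\beta_\Gamma(B(x,Ar))\ge1/(5A)$ for every $x\in\Gamma$ and every such $r$. The number of dyadic scales in this range is comparable to $\log n$, and $\#\cN_k\ge2^k$ at each of them.
\end{proof}

\section{Carnot--Carath\'eodory spaces}\label{CCSec}

Let $X_1,\dots,X_m$ and $K$ be as in Theorem~\ref{manifold}. Constants may now depend on them as well as on $A$.

Let $V_j$ have an orthonormal basis indexed by the words $I$ with $|I|\le j$, and send the basis vector $I$ of $V_j$ to $\lambda^{j-1}X_I$, where $\lambda\ge1$ is a large constant. For basis vectors $a\in V_i$ and $b\in V_j$, indexed by $I$ and $J$,
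$$
[X^r_a,X^r_b]=(\lambda r)^{i+j-2}[X_I,X_J].
$$
Put $k=\min\{i+j,s\}\ge2$. The field $[X_I,X_J]$ is a combination, with smooth coefficients, of the brackets of length at most $k$. This follows from the Jacobi identity if $i+j\le s$, and from the spanning hypothesis otherwise. When $[X^r_a,X^r_b]$ is written in terms of the fields $X^r_e$, $e\in V_k$, these coefficients are multiplied by $(\lambda r)^{i+j-1-k}$. This factor is at most $1/(\lambda r)$ for $r\le1/\lambda$. So for large $\lambda$, condition \eqref{structure} holds on a neighborhood of $K$ for $r\le1/\lambda$.

For $r\le1$, the distances $\rho_r$ of this frame are uniformly comparable to those of the introduction. Passing from one family to the other changes $b_E$ by a bounded factor, so we use the new one.

We need two results of Nagel, Stein and Wainger \cite[Theorems 1 and 4]{NSW}. The space $(K,d_{cc})$ is doubling, and on $K$ the metric defined by the rescaled brackets is comparable to $d_{cc}$. Thus $d\le d_{cc}\le\Lambda d$ on $K$ for some power of two $\Lambda$.

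A set $E\subset K$ lies on a rectifiable curve if and only if $\TSP(E)<\infty$. In one direction, $\TSP(E)\le2\ha^1(\Gamma)$ whenever $E\subset\Gamma$. For the other, any $p,q\in K$ can be joined, inside a fixed compact set, by a horizontal curve of length $\lesssim d(p,q)$. Indeed, nearby points are joined by almost shortest curves, and distant points through a fixed finite net. So the finite subsets of $E$ lie on curves of uniformly bounded length in a compact set, and the Arzel\`a--Ascoli theorem applies.

\begin{theorem}\label{allCC}
Take balls and nets with respect to $d$, and let $A\ge20$. With no assumption on the rank, a set $E\subset K$ lies on a rectifiable curve if and only if
$$
\sum_{k\ge0}\sum_{x\in\cN_k}\alpha_E(x,2^{-k})^22^{-k}<\infty.
$$
\end{theorem}

\begin{proof}
The nets are finite, so any finite number of scales may be ignored. Necessity follows from Proposition~\ref{necessary} and \eqref{Hbounds}. Sufficiency follows from Lemma~\ref{etaalpha} and Proposition~\ref{sufficient}.
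\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifold}]
Let $A\ge20\Lambda$. The nets are now taken in $d_{cc}$, and primes refer to $d'=d_{cc}$.

(1) The inequalities \eqref{transfer} hold here for the same reasons as before. Together with \eqref{tspbound} they control all but a bounded number of scales. Each remaining scale contributes $\lesssim\TSP(E)$. This follows from \eqref{count} if the net has at least two points, and by taking a segment through the net point otherwise.

(2) Suppose that the rank is constant and the sum is finite. We claim that, for $x\in E$ and small $r$,
\begin{equation}\label{calibrate}
\eta_E(x,r)\lesssim b'_E(x,r)^2+r.
\end{equation}
We may assume that $b'_E(x,r)<\xi\le1/2$. Choose a segment $L$ with direction $v$ and $T\le12Ar$ such that $\rho_r(p,L)<\xi r$ on $E\cap B'(x,Ar)$. This set contains $E\cap B(x,20r)$.

Let $P_p$ be the orthogonal projection of $V_1$ onto the orthogonal complement of $\{a\in V_1:X_a(p)=0\}$. It depends smoothly on $p$, because the rank is constant. The curve $L$ also has the control $P_{L(t)}v=P_xv+O(r)$. By Lemma~\ref{deform}(1), it stays within $\rho_r$-distance $O(r^2)$ of the integral curve of $X_{P_xv}$ from $L(0)$. After replacing $\xi$ by $\xi+Cr$, we may therefore assume that $v$ lies in the range of $P_x$, allowing $T=0$.

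There is then a function $f$, affine in a chart around $x$ and with uniformly bounded gradient, such that $X_af(x)=\langle a,v\rangle$ for all $a\in V_1$. For $R\le41r$ and all $a\in V$, we have
$$
X^R_af=\langle a,v\rangle+O(r|a|)
$$
within distance $O(r)$ of $x$. Integrate this along paths. For $p,q\in E\cap B(x,20r)$, we find that every height of $p$ equals $f(p)-f(L(0))+O(r^2)$, and that $|f(p)-f(q)|\le d(p,q)+O(r^2)$. So the heights satisfy the lower bound in \eqref{straight} with $\eta\lesssim r$. Lemma~\ref{smooth} gives the upper bound with $\eta\lesssim\xi^2$. This proves \eqref{calibrate}.

It remains to absorb the term $r$. Put $m_k=2^{-k}\#\cN_k$. In the metric $d$, the set $\cN_n$ is $2^{-n}$-dense and $2^{-n}/\Lambda$-separated. By \eqref{count}, Proposition~\ref{sufficient} and \eqref{calibrate},
$$
m_n\le C_E+C\sum_{k=0}^{n+4+\log_2\Lambda}2^{-k}m_k,
$$
where $C_E<\infty$ does not depend on $n$. Doubling gives $m_{k+1}\lesssim m_k$. Hence $m_n\le C_E+C\sum_{k<n}2^{-k}m_k$ for $n\ge1$, and the discrete Gr\"onwall inequality shows that the $m_n$ are bounded. Now \eqref{calibrate} gives $\sum_{k\ge0}S_k<\infty$, and Proposition~\ref{sufficient} gives $\TSP(E)<\infty$. Thus $E$ lies on a rectifiable curve. The opposite implication is (1).
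\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} E.~Alvarado, S.~Ghinassi, and L.~Naples, \emph{Minimizers of the maximum distance problem via an analyst's traveling salesperson algorithm}, arXiv:2603.14119.

\bibitem{AT} L.~Ambrosio and P.~Tilli, \emph{Topics on analysis in metric spaces}, Oxford University Press, 2004.

\bibitem{BM} M.~Badger and S.~McCurdy, \emph{Subsets of rectifiable curves in Banach spaces I, II}, arXiv:2002.11878 and arXiv:2208.10288.

\bibitem{Bi} C.~J.~Bishop, \emph{The traveling salesman theorem for Jordan curves}, Adv. Math. 404 (2022), 108443.

\bibitem{Br} R.~W.~Brockett, \emph{Control theory and singular Riemannian geometry}, in New directions in applied mathematics, Springer, 1982, 11--27.

\bibitem{CLZ} V.~Chousionis, S.~Li, and S.~Zimmerman, \emph{The traveling salesman theorem in Carnot groups}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1804.05646.

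\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.

\bibitem{FFP} F.~Ferrari, B.~Franchi, and H.~Pajot, \emph{The geometric traveling salesman problem in the Heisenberg group}, Rev. Mat. Iberoam. 23 (2007), 437--480.

\bibitem{Ha} I.~Hahlomaa, \emph{Menger curvature and Lipschitz parametrizations in metric spaces}, Fund. Math. 185 (2005), 143--169.

\bibitem{HS} W.~Hebisch and A.~Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96 (1990), 231--236.

\bibitem{Jo} P.~W.~Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.

\bibitem{Ju} N.~Juillet, \emph{A counterexample for the geometric traveling salesman problem in the Heisenberg group}, Rev. Mat. Iberoam. 26 (2010), 1035--1056.

\bibitem{Kr} J.~Krandel, \emph{The traveling salesman theorem for Jordan curves in Hilbert space}, arXiv:2107.07017.

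\bibitem{Li} S.~Li, \emph{Stratified $\beta$-numbers and traveling salesman in Carnot groups}, J. Lond. Math. Soc. 106 (2022); arXiv:1902.03268.

\bibitem{LS1} S.~Li and R.~Schul, \emph{The traveling salesman problem in the Heisenberg group: upper bounding curvature}, Trans. Amer. Math. Soc. 368 (2016), 4585--4620.

\bibitem{LS2} S.~Li and R.~Schul, \emph{An upper bound for the length of a traveling salesman path in the Heisenberg group}, Rev. Mat. Iberoam. 32 (2016), 391--417.

\bibitem{Mi} L.~Mirsky, \emph{Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. 11 (1960), 50--59.

\bibitem{NSW} A.~Nagel, E.~M.~Stein, and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985), 103--147.

\bibitem{Ok} K.~Okikiolu, \emph{Characterization of subsets of rectifiable curves in $\R^n$}, J. London Math. Soc. 46 (1992), 336--348.

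\bibitem{Sc} R.~Schul, \emph{Subsets of rectifiable curves in Hilbert space---the analyst's TSP}, J. Anal. Math. 103 (2007), 331--375.

\end{thebibliography}

\end{document}
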